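\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\QED}{\textit{Q.E.D.}}
\newenvironment{stmt}[1]{\par\medskip\noindent\textsc{#1:}\ \itshape}{\par\medskip}

\begin{document}
\title{Rank, Curvature, and Identification of Nonparametric Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a nonlinear nonparametric model an injective derivative need not give local identification. Chen, Chernozhukov, Lee, and Newey (2014) obtain identification by confining deviations from the true function to a set where the derivative dominates the nonlinearity. We determine when that restriction can be removed. One inequality, combining rank and curvature, is necessary and sufficient for an expansion with a compact nonlinear term to guarantee identification on an open ball. For conditional moment restrictions with a continuous instrument, almost every density of a given finite smoothness admits only the solutions that are common to all densities. In the quantile instrumental variable (IV) model this yields global identification among all measurable functions, whatever the derivative, together with a H\"older stability bound. We also show that this genericity statement is false for infinitely differentiable densities.

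\medskip
\textbf{JEL Classification:} C14, C26

\textbf{Keywords:} Local Identification, Global Identification, Prevalence, Quantile IV.

\section{Introduction}

Suppose that an unknown function $\alpha_0$ solves $m(\alpha_0)=0$. The leading case is
\[
m(\alpha)=\E[\rho(Y,X,\alpha)\,|\,W],
\]
with a known residual $\rho$ and instruments $W$. A finite dimensional $\alpha_0$ is an isolated solution whenever the derivative $m'$ at $\alpha_0$ is injective (Rothenberg, 1971). Chen, Chernozhukov, Lee, and Newey (2014), henceforth CCLN, show that this fails for functions, and their Theorem 2 supplies a substitute. Write $h=\alpha-\alpha_0$. If
\begin{equation}\label{rem}
\|m(\alpha)-m'h\|_\B\le L\|h\|^r
\end{equation}
on a set $\N''$, then $\N''$ contains no solution with
\begin{equation}\label{cone}
\|m'h\|_\B>L\|h\|^r .
\end{equation}
The restriction (\ref{cone}) can be severe. When the singular values of $m'$ decay exponentially, the ellipsoid on which CCLN verify it contains only deviations with exponentially decaying Fourier coefficients. CCLN leave the extension to global identification open.

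This paper asks when (\ref{cone}) can be dropped. Our first answer is an exact condition. The bound (\ref{rem}) treats all nonlinearity as harmful, but curvature that points out of the range of $m'$ cannot be cancelled by the linear term, and so helps to identify $\alpha_0$. Theorem 1 adds this effect to Theorem 2 of CCLN. It gives one inequality that is necessary and sufficient for all models with a given expansion to be identified on an open ball. The inequality can hold however ill-posed the linearized problem is.

One would most like identification with no added condition, on the whole parameter space. That cannot hold for every distribution, so we ask whether it holds for almost every one. The answer is yes for each finite degree of smoothness of the density (Theorems 6 and 7), and no for infinite smoothness (Theorem 8).

The quantile IV model is our running example. There we characterize, for each $r\geq 2$, when the first $r$ derivatives of $m$ guarantee identification on a ball. For sup-norm balls they never do if the error is independent of the instrument. Even then, and for any prescribed $m'$, almost every distribution identifies $\alpha_0$ among all measurable functions.

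Several lines of earlier work are close to ours. Stefanov and Uhlmann (2009) derive local uniqueness from interpolation inequalities for $m'$, and give an abstract example where it fails in every Sobolev norm. Centorrino, F\`eve, and Florens (2019) use (\ref{cone}) for models with independent instruments. Second-order identification of finite dimensional parameters is studied by Sargan (1983) and Dovonon and Hall (2018). We borrow the use of two norms from optimal control (Ioffe, 1979), and the link between lower bounds and the sufficiency of a Taylor polynomial from singularity theory (Kuo, 1972).

On genericity, Andrews (2011) and Lemma 3 of CCLN treat the linear rank condition. The closest result on the nonlinear problem is due to Loh (2019). He makes independence and quantile restrictions linear by passing to functions of one more variable, and obtains global identification on topologically generic sets of densities. Section 4 uses this linearization. It adds a measure-theoretic statement, the freedom to prescribe $m'$, a stability bound, and the failure under infinite smoothness.

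Section 2 gives the exact condition and Section 3 applies it to quantile IV. Section 4 treats global identification and Section 5 concludes. All proofs are in the Appendix.

\section{Nonparametric Models}

\subsection{The Setting}

Let $\A$ and $\B$ be real Banach spaces. Let $m$ map $\alpha_0+\A$ into $\B$ with $m(\alpha_0)=0$, and let $m':\A\to\B$ be bounded and linear. Throughout, $h=\alpha-\alpha_0$. Following CCLN, $\alpha_0$ is \emph{locally identified on} $\N$ if no other element of $\N$ solves $m(\alpha)=0$. An open ball is a set $\N_\varepsilon=\{\alpha:\|h\|_\A<\varepsilon\}$.

Nonlinearity is measured in a second norm $\|\cdot\|$ on $\A$ that is bounded by a multiple of $\|\cdot\|_\A$. The two may coincide. Typically $\|\cdot\|$ is a mean-square norm and $\|\cdot\|_\A$ is a supremum or Sobolev norm. The leading nonlinear term of $m$ is a map $Q:\A\to\B$.

\begin{stmt}{Assumption 1}
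There are $r\ge1$ and $L_Q\geq 0$ such that $Q(th)=t^rQ(h)$ for $t\ge0$ and
\[
\|Q(h)-Q(g)\|_\B\le L_Q(\|h\|+\|g\|)^{r-1}\|h-g\|\qquad(h,g\in\A).
\]
If $r=1$ then $Q=0$ and $L_Q=0$.
\end{stmt}

We say that $m$ \emph{has expansion} $(m',Q)$ if
\[
m(\alpha_0+h)=m'h+Q(h)+o(\|h\|^r)\quad\text{as }\|h\|_\A\to0 .
\]
In the main case $r=2$ and $Q$ is half the second derivative. We call $Q$ \emph{compact} if $\{Q(h):\|h\|=1\}$ is relatively compact in $\B$. The curvature that the linear term cannot offset is
\[
D(h)=\inf_{z\in\A}\|Q(h)-m'z\|_\B .
\]

\subsection{Local Identification via Rank and Curvature}

The following inequality takes the place of the rank condition.

\begin{stmt}{Assumption 2 (Rank--Curvature Condition)}
There is $C<\infty$ such that
\[
\|h\|^r\le C\left(\|h\|_\A^{r-1}\|m'h\|_\B+D(h)\right)\quad\text{for all }h\in\A .
\]
\end{stmt}

\begin{stmt}{Theorem 1}
Let Assumption 1 hold.

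(a) If $\|m(\alpha)-m'h-Q(h)\|_\B\le L\|h\|^r$ on a set $\N''$, then $\alpha_0$ is locally identified on
\[
\N''\cap\left\{\alpha:\max\{\|m'h\|_\B-\|Q(h)\|_\B,\ D(h)\}>L\|h\|^r\right\}.
\]

(b) If Assumption 2 holds and $m$ has expansion $(m',Q)$, there are $c,\varepsilon>0$ such that
\[
\|m(\alpha)\|_\B\ge c\left(\|m'h\|_\B+\|h\|^r\right)\quad\text{on }\N_\varepsilon .
\]
In particular $\alpha_0$ is locally identified on $\N_\varepsilon$.

(c) If Assumption 2 fails and $Q$ is compact, there is a continuous $m$ with expansion $(m',Q)$ for which $\alpha_0$ is locally identified on no open ball.
\end{stmt}

Part (a) is elementary, and with $Q=0$ it is Theorem 2 of CCLN. Parts (b) and (c) say that, for compact $Q$, Assumption 2 is the weakest condition on $(m',Q)$ that gives identification on an open ball.

\subsection{Discussion of Assumption 2}

Several known sufficient conditions are special cases. If $D$ is omitted and the two norms coincide, Assumption 2 says that $m'$ is bounded below, as it is in Theorem 1 of CCLN. If $D$ is omitted and the norms differ, it is the interpolation inequality behind Corollary 5 of CCLN and the theorem of Stefanov and Uhlmann (2009). In finite dimensions with $r=2$ it says that $D(h)>0$ whenever $h\ne0$ and $m'h=0$, which is second-order identification.

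In infinite dimensions $D$ matters even when $m'$ is injective, because it can control the directions in which $m'$ is nearly zero. This requires that the range of $m'$ not be dense, a form of local overidentification (Chen and Santos, 2018). With enough overidentification Assumption 2 is the normal case.

\begin{stmt}{Corollary 2}
Let Assumption 1 hold with $r>1$ and $Q$ compact, and let the closure of the range of $m'$ have infinite codimension. For all $v$ in an open dense subset of $\B$, Assumption 2 holds with $Q(h)+\|h\|^rv$ in place of $Q(h)$.
\end{stmt}

This applies even when $\|\cdot\|_\A=\|\cdot\|$ and $m'$ is compact on an infinite dimensional space. In that case (\ref{cone}), with $L>0$, excludes some $\alpha\neq\alpha_0$ from every ball.

At the other extreme $D=0$, and smoothness of the deviations is indispensable. We can say how much is needed. Let $\|\cdot\|$ be the norm of a Hilbert space containing $\A$, with orthonormal basis $\{\phi_j\}$, and let $b_j=\langle h,\phi_j\rangle$. For $r>1$ and a bounded positive sequence $\mu_j$, put
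\[
h^t=\sum_{j:\mu_j\le t}b_j\phi_j,\qquad \|h\|_*=\sup_{t>0}\,t^{-1/(r-1)}\|h^t\| .
\]
Tail conditions of this kind are familiar in regularization theory (Neubauer, 1997).

\begin{stmt}{Corollary 3}
Suppose that $\|m'h\|_\B^2\ge\sum_j\mu_j^2b_j^2$ on $\A$.

(a) If (\ref{rem}) holds on $\N''$, then $\alpha_0$ is locally identified on $\N''\cap\{\alpha:\sqrt r\,L\|h\|_*^{r-1}<1\}$.

(b) Suppose also that $\|m'h\|_\B^2=\sum_j\mu_j^2b_j^2$, that $D=0$, and that the maps $h\mapsto h^t$ are uniformly bounded operators on $\A$. Then Assumption 2 holds if and only if $\|\cdot\|_*$ is bounded by a multiple of $\|\cdot\|_\A$.
\end{stmt}

The norm $\|h\|_*$ is at most the ellipsoid norm $(\sum_j\mu_j^{-2/(r-1)}b_j^2)^{1/2}$ of CCLN. It can be finite when that norm is infinite, for example when $r=2$, $\mu_j=j^{-a}$, and $b_j=j^{-a-1/2}$.

\section{A Quantile IV Example}

The model in Theorem 1(c) is an abstract map. In the quantile IV model the converse can be realized by distributions of the data, and extended to derivatives of any order. Let
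\[
Y=\alpha_0(X)+U,\qquad \Pr(U\le0\,|\,W)=\tau\in(0,1),
\]
where $U\in[-1,1]$, and $X$ and $W$ take values in unit cubes $\X$ and $\W$ of any positive dimensions. The density of $W$ is fixed and positive. Let $f(u,x,w)$ be the conditional density of $(U,X)$ given $W=w$. Let $\cD$ be the set of such densities that are positive and continuous on $[-1,1]\times\X\times\W$ and satisfy the quantile restriction. With $\rho=1(Y\le\alpha(X))-\tau$,
\[
m(\alpha)(w)=\int_\X M(h(x),x,w)\,dx,\qquad M(u,x,w)=\int_0^uf(s,x,w)\,ds .
\]

For an integer $r\ge2$, let $\cD_r$ consist of the $f\in\cD$ with $\partial_u^if$ continuous for $i<r$. The functions $f_i(x,w)=\partial_u^if(0,x,w)$, $i<r$, determine the first $r$ derivatives of $m$. Take $\B=C(\W)$ with the supremum norm, and let $\A$ be any Banach space continuously embedded in $L^\infty(\X)$. For $r=2$ and $\|\cdot\|$ the $L^2$ norm $\|\cdot\|_2$, the expansion of $m$ is
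\begin{equation}\label{qexp}
m'h=\int f_0(x,\cdot)h(x)\,dx,\qquad Q(h)=\frac12\int f_1(x,\cdot)h(x)^2dx .
\end{equation}
Assumption 1 holds by the Cauchy--Schwarz inequality, and $Q$ is compact by the Arzel\`a--Ascoli theorem.

\begin{stmt}{Theorem 4}
For $f\in\cD_r$ the following are equivalent.

(a) Under each member of $\cD_r$ that shares $f_0,\dots,f_{r-1}$ with $f$, $\alpha_0$ is locally identified on some open ball.

(b) There is $c>0$ with $\|m(\alpha)\|_\B\ge c\int|h|^rdx$ on some open ball.

\noindent When $r=2$ they are equivalent to Assumption 2 for (\ref{qexp}). When $\A=L^\infty(\X)$, for any $r$, they are equivalent to:

(c) There are $\varepsilon>0$ and a finite signed measure $\psi$ on $\W$ such that
\[
\int M(u,x,w)\,\psi(dw)\ge|u|^r\quad\text{for all }x\in\X\text{ and }|u|<\varepsilon .
\]
\end{stmt}

Any $f\in\cD_2$ can be modified so that $f_1=0$ without changing $f_0$; see (\ref{flat}). Hence \emph{all} members of $\cD_2$ with a given $m'$ identify $\alpha_0$ on a ball if and only if $\|h\|_2^2\le C\|h\|_\A\|m'h\|_\B$ for some $C$. A restriction of the kind that CCLN add to the theorem of Chernozhukov, Imbens, and Newey (2007) is therefore unavoidable in this model if only $m'$ is used.

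Condition (c) asks for one unconditional moment that is locally minimized at $\alpha_0$. For $r=2$ it reads, up to the scale of $\psi$,
\[
\int f_0(x,w)\,\psi(dw)=0\quad\text{and}\quad\int f_1(x,w)\,\psi(dw)>0\quad\text{for all }x .
\]
For an example put
\[
H(u)=u^2(1-u^2).
\]
Start from any density in $\cD_2$ that depends on $w=(w_1,w_2)$ only through $w_1$, and add $\eta w_2H'(u)$ with $\eta>0$ small. The second instrument now changes the shape of the error distribution and leaves $m'$ as it was. Condition (c) holds with $\psi$ proportional to the difference of the point masses at $(0,1)$ and $(0,0)$. Thus $\alpha_0$ is identified on a sup-norm ball, with no smoothness imposed on the deviations.

There are also two cases in which (c) fails for every $r$. The first is when $m'$ has dense range, since (c) forces $\psi$ to annihilate that range. The second is when $U$ is independent of $W$, since $\int M(u,x,w)dx$ is then free of $w$ and changes sign with $u$. In these cases no finite number of derivatives can guarantee identification on a sup-norm ball. The next section covers them by a different argument.

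\section{Global Identification for Almost Every Distribution}

\subsection{Identification Results}

We use the infinite dimensional version of Lebesgue measure zero due to Christensen (1972) and Hunt, Sauer, and Yorke (1992). Each class of densities below is a relatively open subset $\cP$ of an affine space $\bar p+\mathcal F$, with $\mathcal F$ a separable Banach or Fr\'echet space. We assume that the class is not empty.

\begin{stmt}{Definition}
A set $S\subseteq\cP$ is shy if there are a Borel set $S'\supseteq S$ and a random element $q$ of a compact subset of $\mathcal F$ such that $\Pr(p+q\in S')=0$ for all $p\in\bar p+\mathcal F$. A property holds for almost every member of $\cP$ if it fails only on a shy set.
\end{stmt}

Let $Z=(Y,X)$ take values in a compact rectangle $\mathcal Z$, and let $W$ be as in Section 3. Let $\cE$ be a separable Banach space that is continuously embedded in $C(\mathcal Z)$ and dense in $L^2(\mathcal Z)$, such as $C^l(\mathcal Z)$. For an integer $k\ge0$, let $C^k(\W;\cE)$ be the space of functions $p(z,w)$ for which $w\mapsto p(\cdot,w)\in\cE$ is $k$ times continuously differentiable. Define
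\[
K_pg(w)=\int g(z)p(z,w)\,dz,\qquad g\in L^2(\mathcal Z).
\]
If $p$ is the conditional density of $Z$ given $W$, then $m(\alpha)=K_p\rho(\cdot,\alpha)$. Inner products and orthogonality below refer to $L^2$ with Lebesgue measure.

\begin{stmt}{Lemma 5}
Let $\V$ be the closed span in $\cE$ of elements $e_0,e_1,\dots$ of its unit ball. Call $p\in C^k(\W;\cE)$ regular if, for each $j$ and each $0<\theta<1/(2k+1)$, there is $C$ such that
\begin{equation}\label{reg}
|\langle g,e_j\rangle|\le C\|g\|_2^{1-\theta}\|K_pg\|_2^{\theta}\quad\text{for all }g\in L^2(\mathcal Z).
\end{equation}
The regular $p$ form a Borel set. There is a random element $q$ of a compact subset of $C^k(\W;\V)$ such that, for every $p\in C^k(\W;\cE)$, $p+q$ is regular with probability one.
\end{stmt}

Now let $\alpha$ range over an arbitrary set, and let $\rho(\cdot,\alpha)$ be a $J\times1$ vector of square integrable functions. No continuity in $\alpha$ is needed. Fix a positive conditional density $\bar p\in C^k(\W;\cE)$ under which $m(\alpha_0)=0$. Let $\V_0$ consist of the elements of $\cE$ orthogonal to the constants and to the components of $\rho(\cdot,\alpha_0)$. For a closed subspace $\V\subseteq\V_0$, let $\cP(\V)$ be the set of positive members of $\bar p+C^k(\W;\V)$.

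The class $\cP(\V_0)$ consists of all positive densities of this smoothness that satisfy the model. A smaller $\V$ holds further conditional expectations fixed, such as those that define $m'$.

\begin{stmt}{Theorem 6}
(a) For almost every $p\in\cP(\V)$, any $\alpha$ that solves $m(\alpha)=0$ under $p$ does so under every member of $\cP(\V)$.

(b) For almost every $p\in\cP(\V_0)$, the solutions are exactly the $\alpha$ with $\rho(\cdot,\alpha)=A\rho(\cdot,\alpha_0)$ almost everywhere for some constant $J\times J$ matrix $A$.
\end{stmt}

Thus, if even one density in the class identifies $\alpha_0$ on a given set, almost every density does. That set may be the entire parameter space.

\subsection{The Quantile IV Example Continued}

Take $z=(u,x)$. Let $\cE$ be either the space of functions $e$ with $e$ and $\partial_ue$ continuous, or $C^l$ with $1\le l<\infty$. Fix $f_0$, and hence $m'$. Let $\cP_k(f_0)$ be the set of $f\in\cD\cap C^k(\W;\cE)$ with this $f_0$. Let $\cP_k^\perp(f_0)$ be the subclass in which $U$ is independent of $W$, regarded as an open subset of its own affine hull.

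\begin{stmt}{Theorem 7}
Let $0\le k<\infty$.

(a) For almost every member of $\cP_k(f_0)$, and for almost every member of $\cP_k^\perp(f_0)$, every measurable solution of $m(\alpha)=0$ equals $\alpha_0$ almost everywhere.

(b) For almost every member of $\cP_k(f_0)$, and all $B<1$ and $\gamma>3k+2$, there is $c>0$ such that
\[
\|m(\alpha)\|_2\ge c\|\alpha-\alpha_0\|_2^{\gamma}\quad\text{whenever }\|\alpha-\alpha_0\|_\infty\le B .
\]
\end{stmt}

Part (a) replaces the ellipsoid in Theorem 6 of CCLN by the set of all measurable functions. Part (b) says that the nonlinear problem is typically well-posed at $\alpha_0$ on these bounded sets, although its linearization is not. The exponent does not depend on the singular values of $m'$.

For $k=0$ the threshold $2$ cannot be lowered. Indeed, for $h=t\cos(Nx_1)$ and $N\to\infty$ we have $m'h\to0$, so that $\limsup_N\|m(\alpha)\|_2\le Ct^2$ while $\|h\|_2\to t/\sqrt2$. We do not claim that the threshold is sharp for $k\ge1$.

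\subsection{Infinitely Differentiable Densities}

The proof of Lemma 5 draws on fine variation of the density in the instrument, which a typical $C^k$ density has. The next result shows that the restriction to finite smoothness cannot be removed. Let $\cP_\infty(f_0)$ and $\cP_\infty^\perp(f_0)$ be the corresponding classes of densities that are infinitely differentiable in $(u,x,w)$, with the $C^\infty$ topology.

\begin{stmt}{Theorem 8}
In each of $\cP_\infty(f_0)$ and $\cP_\infty^\perp(f_0)$, the following set is not shy: the densities for which $m(\alpha)=0$ has solutions $\alpha_N\ne\alpha_0$ with $\alpha_N-\alpha_0\to0$ in $C^\infty(\X)$.
\end{stmt}

Here $m'$ may be injective. So the rank condition, independence, and infinite smoothness together do not give local identification in any Sobolev norm, even for almost every distribution.

\section{Conclusion}

The restriction on deviations in CCLN can be removed in two ways. For a given expansion with compact nonlinear term, the rank--curvature condition decides whether identification on an open ball is guaranteed. For almost every density of finite smoothness no restriction on the deviations is needed, and finite smoothness is essential to this. The results of Section 4 are for compact supports and require a joint density of regressors and instruments. Like other genericity results, they do not certify identification for a particular distribution.

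\appendix
\begin{center}{\LARGE Appendix}\end{center}

Below, $C$ denotes a finite constant that may change from line to line.

\section{Proofs for Section 2}

\subsection{A Useful Result on Approximate Solutions}

\begin{stmt}{Lemma A.1}
Let Assumption 1 hold with $Q$ compact, and let Assumption 2 fail. Then there are $h_n\ne0$ with $\|h_n\|_\A\to0$ and $m'h_n+Q(h_n)=o(\|h_n\|^r)$.
\end{stmt}

Proof: Both sides of Assumption 2 are homogeneous of degree $r$. So there are $g_n$ with $\|g_n\|=1$ such that, for $a_n=\|g_n\|_\A$, we have $a_n^{r-1}\|m'g_n\|_\B\to0$ and $D(g_n)\to0$. Along a subsequence $Q(g_n)\to y$, and $y$ lies in the closure of the range of $m'$.

Choose $\lambda_n\downarrow0$ so slowly that $(a_n/\lambda_n)^{r-1}\|m'g_n\|_\B\to0$, and put $t_n=\lambda_n/a_n$. Then $t_n\to0$, because $a_n$ is bounded away from zero. Choose $z_n\in\A$ with $m'z_n\to-y$ and $t_n^{r-1}\|z_n\|_\A\to0$. For $r>1$ this is done by repeating the terms of an approximating sequence often enough. For $r=1$ we have $y=0$ and take $z_n=0$.

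Let $h_n=t_n(g_n+t_n^{r-1}z_n)$. Then $\|h_n\|_\A\to0$ and $\|h_n\|/t_n\to1$. By Assumption 1,
\[
t_n^{-r}\{m'h_n+Q(h_n)\}=t_n^{1-r}m'g_n+m'z_n+Q(g_n+t_n^{r-1}z_n)\longrightarrow0-y+y=0 .\quad\QED
\]

\subsection{Proof of Theorem 1}

Put $P(h)=m'h+Q(h)$.

(a) The norm $\|P(h)\|_\B$ is at least $\|m'h\|_\B-\|Q(h)\|_\B$ and at least $D(h)$. On the stated set, therefore, $\|m(\alpha)\|_\B\ge\|P(h)\|_\B-L\|h\|^r>0$.

(b) On $\N_\varepsilon$ we have $\|m(\alpha)-P(h)\|_\B\le\omega\|h\|^r$, where $\omega\to0$ as $\varepsilon\to0$. Hence
\begin{equation}\label{two}
\|m'h\|_\B\le\|m(\alpha)\|_\B+(L_Q+\omega)\|h\|^r,\qquad D(h)\le\|m(\alpha)\|_\B+\omega\|h\|^r .
\end{equation}
Assumption 2 then gives
\[
\|h\|^r\le C(1+\varepsilon^{r-1})\|m(\alpha)\|_\B+C\{\varepsilon^{r-1}(L_Q+\omega)+\omega\}\|h\|^r .
\]
The term in braces tends to zero with $\varepsilon$, since $L_Q=0$ when $r=1$. For small $\varepsilon$ it follows that $\|h\|^r\le C\|m(\alpha)\|_\B$. Then $\|m'h\|_\B\le C\|m(\alpha)\|_\B$ by (\ref{two}).

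(c) Take $h_n$ from Lemma A.1, and pass to a subsequence along which $s_n=\|h_n\|$ satisfies $s_{n+1}\le s_n/4$. Let $\zeta$ be smooth and supported in $(1/2,2)$, with $0\le\zeta\le1=\zeta(1)$. Define
\[
m(\alpha_0+h)=P(h)-\sum_n\zeta(\|h\|/s_n)P(h_n).
\]
At most one term of the sum is nonzero. Its norm is at most $2^r\|h\|^r\|P(h_n)\|_\B/s_n^r$, and its index tends to infinity as $\|h\|\to0$. So $m$ is continuous and has expansion $(m',Q)$. Also $m(\alpha_0+h_n)=0$ for all $n$. \QED

\subsection{Proof of Corollary 2}

Let $\pi$ be the quotient map of $\B$ by the closure of the range of $m'$. The closure $S$ of $\{-\pi Q(h):\|h\|=1\}$ is compact, hence nowhere dense in the infinite dimensional quotient. Since $\pi$ is continuous and open, $\{v:\pi v\notin S\}$ is open and dense. For such $v$, homogeneity gives $\|\pi(Q(h)+\|h\|^rv)\|\ge\mathrm{dist}(\pi v,S)\|h\|^r$. The left side is the function $D$ for the new nonlinear term. \QED

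\subsection{Proof of Corollary 3}

Let $0<\|h\|_*<\infty$ and $t_0=(\|h\|/\|h\|_*)^{r-1}$. Then
\[
\sum_j\mu_j^2b_j^2=\int_0^\infty2t(\|h\|^2-\|h^t\|^2)\,dt\ge\int_0^{t_0}2t\left(\|h\|^2-\|h\|_*^2t^{2/(r-1)}\right)dt=\frac{\|h\|^2t_0^2}{r}.
\]
Thus $\|h\|^r\le\sqrt r\,\|h\|_*^{r-1}\|m'h\|_\B$. This gives (a), by Theorem 1(a) with $Q=0$, and it gives sufficiency in (b). For necessity, apply Assumption 2 to $h^t$ and use $\|m'h^t\|_\B\le t\|h^t\|$. The result is $\|h^t\|^{r-1}\le Ct\|h\|_\A^{r-1}$ for all $t$. \QED

\section{Proofs for Section 3}

Fix a smooth even $\chi$ with $0\le\chi\le1$, equal to one on $[-1,1]$ and to zero outside $(-2,2)$. Let $G_\delta(u)=u^2\chi(u/\delta)$. For $f\in\cD_2$ and small $\delta>0$,
\begin{equation}\label{flat}
\bar f=f-\tfrac12G_\delta'(u)f_1(x,w)
\end{equation}
belongs to $\cD_2$, because $G_\delta'=O(\delta)$ and $G_\delta$ vanishes at $-1$, $0$, and $1$. It has $\bar f_0=f_0$ and $\bar f_1=0$. The modification preserves infinite differentiability. It also preserves independence of $U$ and $W$, under which $\int f_1dx$ is free of $w$.

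\subsection{Proof of Theorem 4}

\emph{(b) implies (a).} If two densities share $f_0,\dots,f_{r-1}$, their functions $M$ differ by $o(|u|^r)$ uniformly in $(x,w)$. So their maps $m$ differ by $o(\int|h|^r)$ as $\|h\|_\A\to0$, and (b) passes from one to the other.

\emph{(a) implies (b).} Suppose that (b) fails. Then there are $h_n\ne0$ with $\|h_n\|_\A\to0$ and $y_n=m(\alpha_0+h_n)=o(s_n^r)$, where $s_n^r=\int|h_n|^r$. Put $\varepsilon_n=\|h_n\|_\infty\ge s_n$. Pass to a subsequence with $\varepsilon_1<1/2$ and $\varepsilon_{n+1}\le s_n/16$, and let
\[
H_n(u)=|u|^r\{\chi(u/\varepsilon_n)-\chi(4u/s_n)\},\qquad a_{nj}=\int H_j(h_n(x))\,dx .
\]
The $H_n$ are smooth, lie between $0$ and $|u|^r$, and are supported in the disjoint sets $\{s_n/4\le|u|\le2\varepsilon_n\}$. Their derivatives up to order $r$ are bounded uniformly in $n$. Also $H_n(u)=|u|^r$ for $s_n/2\le|u|\le\varepsilon_n$. Therefore
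\[
a_{nn}\ge s_n^r/2,\qquad a_{nj}=0\quad(j<n),\qquad\sum_{j>n}a_{nj}\le(2\varepsilon_{n+1})^r\le s_n^r/8 .
\]
It follows that $(v_n)\mapsto\big(a_{nn}^{-1}(y_n-\sum_{j>n}a_{nj}v_j)\big)$ is a contraction, with constant $1/4$, on the space of sequences in $\B$ tending to zero. Its fixed point satisfies $\sum_ja_{nj}v_j=y_n$ for all $n$, and $\sup_n\|v_n\|_\B\le3\sup_n\|y_n\|_\B/s_n^r$. This bound can be made as small as we like by discarding initial terms.

Set $\tilde f=f-\sum_jH_j'(u)v_j(w)$. The series and its first $r-1$ derivatives in $u$ converge uniformly, since the supports are disjoint and $v_j\to0$. They all vanish at $u=0$. The series integrates to zero over $[-1,0]$ and over $[0,1]$, and $\tilde f>0$ if the $v_j$ are small. So $\tilde f\in\cD_r$ shares $f_0,\dots,f_{r-1}$ with $f$. Under $\tilde f$ the moment at $\alpha_0+h_n$ is $y_n-\sum_ja_{nj}v_j=0$, so (a) fails.

\emph{The case $r=2$.} Assumption 2 implies (b) by Theorem 1(b). If it fails, the sequence of Lemma A.1 violates (b).

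\emph{The case $\A=L^\infty$.} Integrating (c) at $u=h(x)$ gives $\int m(\alpha)d\psi\ge\int|h|^r$, and hence (b). Conversely, let (b) hold on $\N_\varepsilon$. Take finitely many pairs $(u_i,x_i)$ with $0<|u_i|<\varepsilon$, and weights $\lambda_i\ge0$ summing to one. For small $a>0$ let $h=\sum_iu_i1_{A_i}$, where the $A_i$ are disjoint, have measure $a\lambda_i/|u_i|^r$, and shrink to $x_i$ as $a\to0$. Then $\int|h|^r=a$. Dividing (b) by $a$ and letting $a\to0$ gives
\[
\Big\|\sum_i\lambda_iM(u_i,x_i,\cdot)/|u_i|^r\Big\|_\B\ge c .
\]
So the convex hull of the functions $M(u,x,\cdot)/|u|^r$, $0<|u|<\varepsilon$, is at positive distance from zero. By the Hahn--Banach theorem some continuous linear functional on $C(\W)$ is at least one on this hull. Its representing measure satisfies (c). \QED

\section{Proofs for Section 4}

\subsection{Proof of Lemma 5}

For fixed $j$, $\theta$, and $C$, the set of $p$ satisfying (\ref{reg}) is closed. Since $K_p$ is bounded, it is enough to consider rational $\theta$ and integer $C$. So the regular $p$ form a Borel set.

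\emph{Construction of $q$.} Write $\partial=\partial/\partial w_1$. Take $\zeta\in C_c^\infty(0,1)$ with $\int(\zeta^{(k)})^2=1$. For $n\ge1$ the interval $(1/(n+1),1/n)$ has length $\ell_n=1/(n^2+n)$. Cut it into $4^n$ intervals of length $\delta_n=4^{-n}\ell_n$, with left endpoints $c_{ni}$. Let the $\xi_{ni}$ be independent fair signs, and let $j(n)$ be the exponent of $2$ in the factorization of $n$. Put
\[
v_n(w)=\delta_n^k\sum_{i=1}^{4^n}\xi_{ni}\,\zeta\Big(\frac{w_1-c_{ni}}{\delta_n}\Big),\qquad q(z,w)=\sum_{n\ge1}n^{-1}e_{j(n)}(z)v_n(w).
\]
The $v_n$ have disjoint supports and uniformly bounded $C^k$ norms. So the series converges in $C^k(\W;\V)$, uniformly in the signs. Thus $q$ is a continuous function of the sign sequence and has compact range.

\emph{Test functions.} Let $\psi_n=(-1)^k\ell_n^{-1}\partial^{2k}v_n$. Then
\[
\|\psi_n\|_2\le C\ell_n^{-1/2}\delta_n^{-k}\le Cn^{2k+1}4^{kn}.
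\]
Since $\int(\partial^kv_n)^2dw=\ell_n$, integrating by parts $k$ times gives, for all $g$,
\begin{equation}\label{test}
\int\psi_nK_{p+q}g\,dw=n^{-1}\langle g,e_{j(n)}\rangle+\langle g,\Delta_n\rangle,\qquad\Delta_n=4^{-n}\sum_{i=1}^{4^n}\xi_{ni}p_{ni},
\end{equation}
where $p_{ni}=\delta_n^{-1}\int\zeta^{(k)}((w_1-c_{ni})/\delta_n)\,\partial^kp(\cdot,w)\,dw$. The $p_{ni}$ are not random, and $\|p_{ni}\|_2\le\sup_w\|\partial^kp(\cdot,w)\|_2$. Hence $\E\|\Delta_n\|_2^2\le C4^{-n}$. With probability one, therefore, $\sum_nn^{-2}4^n\|\Delta_n\|_2^2<\infty$.

Fix such an outcome, so that $\|\Delta_n\|_2\le Cn2^{-n}$. By (\ref{test}), for all $n$ and $g$,
\begin{equation}\label{interp}
|\langle g,e_{j(n)}\rangle|\le Cn^{2k+2}\left(2^{-n}\|g\|_2+4^{kn}\|K_{p+q}g\|_2\right).
\end{equation}

\emph{Choice of $n$.} Fix $j$ and $\theta$, let $\|g\|_2=1$, and put $s=\|K_{p+q}g\|_2$. The $n$ with $j(n)=j$ form an arithmetic progression. If $s=0$, let $n\to\infty$ along it to get $\langle g,e_j\rangle=0$. If $s\ge1$, (\ref{reg}) is trivial. Otherwise take the least $n$ in the progression with $2^{-(2k+1)n}\le s$. Then $s\le C_j2^{-(2k+1)n}$, so the right side of (\ref{interp}) is at most
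\[
Cn^{2k+2}2^{-n}\le C2^{-(2k+1)\theta n}\le Cs^\theta,
\]
with constants that do not depend on $g$. \QED

\subsection{Proof of Theorem 6}

Apply Lemma 5 with $(e_j)$ dense in the unit ball of $\V$. Almost every $p\in\cP(\V)$ is regular. If $\alpha$ is a solution under a regular $p$, each component $g$ of $\rho(\cdot,\alpha)$ is orthogonal to $\V$, by (\ref{reg}). Then $K_{\tilde p}g=K_pg=0$ for all $\tilde p\in\cP(\V)$, which proves (a).

If $\V=\V_0$, the functional $\langle g,\cdot\rangle$ on $\cE$ is a linear combination of the $J+1$ functionals that define $\V_0$. Since $\cE$ is dense in $L^2$, we get $g=a_0+a^T\rho(\cdot,\alpha_0)$. Applying $K_p$ gives $a_0=0$. Conversely, any $\alpha$ with $\rho(\cdot,\alpha)=A\rho(\cdot,\alpha_0)$ is a solution. \QED

\subsection{Proof of Theorem 7}

We have $m(\alpha)=K_fg_h$, where $g_h(u,x)=1(u\le h(x))-1(u\le0)$.

(a) Let $\V$ be the closed span of the products $\phi(u)\vartheta(x)$, where $\phi\in C_c^\infty((-1,1)\setminus\{0\})$ and $\vartheta$ is smooth with $\int\vartheta=0$. Adding an element of $C^k(\W;\V)$ to $f$ changes neither $f_0$ nor $\int f\,dx$. So it preserves the affine restrictions that define both classes. By Lemma 5, almost every $f$ in either class is regular.

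For such $f$, $m(\alpha)=0$ implies $g_h\perp\V$. Thus, for each $\vartheta$ as above, $\int g_h(u,x)\vartheta(x)dx=0$ for almost all $u$. Now $\int_{-1}^1g_h\,du$ is the truncation $\bar h$ of $h$ to $[-1,1]$. Hence $\int\bar h\vartheta=0$ for all these $\vartheta$, and $\bar h$ is constant. As $f>0$, the equation $m(\alpha)=0$ forces this constant to be zero.

(b) Apply Lemma 5 with all $e_j$ equal to a positive multiple of $H'(u)$. These perturbations preserve the restrictions that define $\cP_k(f_0)$, because $H'(0)=0$ and $H$ vanishes at $-1$, $0$, and $1$. If $\|h\|_\infty\le B$, then
\[
\langle g_h,H'\rangle=\int H(h(x))\,dx\ge(1-B^2)\|h\|_2^2,\qquad\|g_h\|_2^2=\int|h|\,dx\le\|h\|_2 .
\]
For regular $f$, (\ref{reg}) gives $\|h\|_2^2\le C\|h\|_2^{(1-\theta)/2}\|m(\alpha)\|_2^\theta$. This is the claim with $\gamma=(3+\theta)/(2\theta)$. As $\theta$ ranges over $(0,1/(2k+1))$, this exponent takes every value above $3k+2$. \QED

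\subsection{Proof of Theorem 8}

Let $\mathcal F$ be the space of directions of the class. Its elements vanish at $u=0$. Let $q$ be any random element of a compact set $\mathcal K\subset\mathcal F$, and let $q^*$ be a point in the support of its law. We construct $f^*$ in the class and $\lambda>0$ such that $f^*-q^*+q$ lies in the set of the theorem on the event
\begin{equation}\label{event}
\|\partial_u(q-q^*)\|_\infty<\lambda^2 .
\end{equation}
This event has positive probability, so the set is not shy. The proof has four steps.

(1) \emph{Coefficients.} Let $\varphi_1,\varphi_2,\dots$ be the orthonormal products of Legendre polynomials on $\W$, ordered by total degree, and write $[F]_j=\int F\varphi_j\,dw$. Call a sequence \emph{rapid} if it decays faster than every power of its index. We use two standard facts. Each $C^n$ norm of $\varphi_j$ grows at most polynomially in $j$, and the coefficients of a bounded subset of $C^\infty$ are bounded by one rapid sequence.

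By (\ref{flat}) the class has a member $\bar f$ with $\bar f_1=0$. Choose a positive rapid sequence $\beta_j$ such that, for all $u$, $x$, and $F\in\mathcal K$,
\[
|[f_0]_j|+|[\partial_u^2\bar f]_j|+|[\partial_uF]_j|\le\beta_j^8 .
\]

(2) \emph{The density.} For $i\in\mathbb Z$ take disjoint intervals in $[1/4,3/4]$, with centers $c_i$ and lengths $\ell_i=(1+|i|)^{-2}/10$. Let $\zeta(s)=\chi(5s)$ and $\zeta_i(x)=\zeta((x_1-c_i)/\ell_i)$. Put
\[
\kappa(x,w)=\sum_{j\ge1}\beta_j^2\{\zeta_j(x)-\zeta_{-j}(x)\}\varphi_j(w),\qquad f^*=\bar f+\eta\,G_{1/4}'(u)\kappa(x,w).
\]
The function $\kappa$ is smooth and $\int\kappa\,dx=0$. So $f^*$ is in the class for a small $\eta>0$, which we now fix. On the event (\ref{event}) we have $|q-q^*|\le\lambda^2$. Hence $f=f^*-q^*+q$ is also in the class if $\lambda$ is small. From here on $m$ is computed under $f$.

(3) \emph{Candidate solutions.} Let $\mathcal Y=\prod_{j\ge1}[-\beta_j,\beta_j]$ and $\omega_i(x)=\zeta_i(x)\cos(N(x_1-c_i))$. For $y\in\mathcal Y$, with positive and negative parts $y_j^\pm$, define
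\[
a_{N,y}=\omega_0+\sum_{j\ge1}\Big(\sqrt{y_j^+}\,\omega_j+\sqrt{y_j^-}\,\omega_{-j}\Big).
\]
This function is nonzero. It has the form $A_1(x_1)\cos Nx_1+A_2(x_1)\sin Nx_1$, where $A_1$ and $A_2$ are supported in $[1/4,3/4]$ and bounded in each $C^n$, uniformly in $(N,y)$. Hence $\|a_{N,y}\|_{C^n}\le C_nN^n$.

Integration by parts in $x_1$ gives $|[m'a_{N,y}]_j|\le\|m'a_{N,y}\|_\infty\le C_nN^{-2n}$. We also have $|[m'a_{N,y}]_j|\le C\beta_j^8$. The geometric mean of the two bounds shows that
\[
\sigma_N=\sup_{y,j}\beta_j^{-4}|[m'a_{N,y}]_j|
\]
is rapid in $N$. Put $t_N=\sigma_N^{1/2}+e^{-N}$. Then $\sigma_N/t_N\to0$, and $h=t_Na_{N,y}$ tends to zero in $C^\infty$, uniformly in $y$.

(4) \emph{A fixed point.} For large $N$ we have $|h|\le1/4$, so $G_{1/4}(h)=h^2$. Therefore
\begin{equation}\label{coef}
t_N^{-2}[m(\alpha_0+h)]_j=\eta\beta_j^2\nu_jy_j+R_j(y),\qquad\nu_j=\ell_j\int\zeta(s)^3\cos^2(N\ell_js)\,ds,
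\end{equation}
where
\[
t_N^2R_j(y)=[m'h]_j+\int_\X\int_0^{h(x)}[\bar f-f_0+q-q^*]_j\,du\,dx .
\]
The integral $\int\zeta^3\cos^2(\Lambda s)ds$ is positive and continuous in $\Lambda$, with a positive limit at infinity. So $\nu_j\ge cj^{-2}$, with $c>0$ independent of $N$.

Since $\bar f_1=0$, we have $|[\bar f-f_0]_j|\le u^2\beta_j^8$. On the event (\ref{event}),
\[
|[q-q^*]_j|\le|u|\min\{\lambda^2,2\beta_j^8\}\le2|u|\lambda\beta_j^4 .
\]
Thus $|R_j(y)|\le C\beta_j^4(\sigma_N/t_N+t_N+\lambda)$. The map $\Phi$ with components $\Phi_j(y)=-R_j(y)/(\eta\beta_j^2\nu_j)$ therefore satisfies
\[
|\Phi_j(y)|\le Cj^2\beta_j^2(\sigma_N/t_N+t_N+\lambda),
\]
with $C$ independent of $j$, $y$, $N$, $\lambda$, and the realization of $q$.

As $j^2\beta_j$ is bounded, we can fix $\lambda$ so that $\Phi$ maps $\mathcal Y$ into itself for all large $N$. In the product topology $\mathcal Y$ is compact, convex, and metrizable, and $\Phi$ is continuous by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point $y^N$. At this point every coefficient in (\ref{coef}) vanishes. So $\alpha_N=\alpha_0+t_Na_{N,y^N}$ solves $m(\alpha)=0$, differs from $\alpha_0$, and satisfies $\alpha_N-\alpha_0\to0$ in $C^\infty$. \QED

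\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andrews, D. W. K. (2011): ``Examples of $L^2$-Complete and Boundedly-Complete Distributions,'' Cowles Foundation Discussion Paper 1801.

Centorrino, S., F. F\`eve, and J.-P. Florens (2019): ``Iterative Estimation of Nonparametric Regressions with Continuous Endogenous Variables and Discrete Instruments,'' arXiv:1905.07812.

Chen, X., V. Chernozhukov, S. Lee, and W. K. Newey (2014): ``Local Identification of Nonparametric and Semiparametric Models,'' \emph{Econometrica}, 82, 785--809; arXiv:1105.3007.

Chen, X., and A. Santos (2018): ``Overidentification in Regular Models,'' \emph{Econometrica}, 86, 1771--1817.

Chernozhukov, V., G. W. Imbens, and W. K. Newey (2007): ``Instrumental Variable Estimation of Nonseparable Models,'' \emph{Journal of Econometrics}, 139, 4--14.

Christensen, J. P. R. (1972): ``On Sets of Haar Measure Zero in Abelian Polish Groups,'' \emph{Israel Journal of Mathematics}, 13, 255--260.

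Dovonon, P., and A. R. Hall (2018): ``The Asymptotic Properties of GMM and Indirect Inference under Second-Order Identification,'' \emph{Journal of Econometrics}, 205, 76--111.

Hunt, B. R., T. Sauer, and J. A. Yorke (1992): ``Prevalence: A Translation-Invariant `Almost Every' on Infinite-Dimensional Spaces,'' \emph{Bulletin of the American Mathematical Society}, 27, 217--238.

Ioffe, A. D. (1979): ``Necessary and Sufficient Conditions for a Local Minimum. 3: Second Order Conditions and Augmented Duality,'' \emph{SIAM Journal on Control and Optimization}, 17, 266--288.

Kuo, T.-C. (1972): ``Characterizations of $v$-Sufficiency of Jets,'' \emph{Topology}, 11, 115--131.

Loh, I. (2019): ``Nonparametric Identification and Estimation with Independent, Discrete Instruments,'' arXiv:1906.05231.

Neubauer, A. (1997): ``On Converse and Saturation Results for Tikhonov Regularization of Linear Ill-Posed Problems,'' \emph{SIAM Journal on Numerical Analysis}, 34, 517--527.

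Rothenberg, T. J. (1971): ``Identification in Parametric Models,'' \emph{Econometrica}, 39, 577--591.

Sargan, J. D. (1983): ``Identification and Lack of Identification,'' \emph{Econometrica}, 51, 1605--1633.

Stefanov, P., and G. Uhlmann (2009): ``Linearizing Non-linear Inverse Problems and an Application to Inverse Backscattering,'' \emph{Journal of Functional Analysis}, 256, 2842--2866.
\endgroup

\end{document}
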